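\documentclass[11pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{amsmath,amsfonts,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bD}{\mathbb D}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[SYZ fibrations for every hyperk\"ahler metric]{Special Lagrangian fibrations for every hyperk\"ahler metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

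\begin{document}
\begin{abstract}
Every polarized compact hyperk\"ahler manifold with $b_2\geq 6$ has a global
special Lagrangian torus fibration for its Ricci-flat metric, however far it
lies from a large complex structure limit. If $b_2\geq 5$, every hyperk\"ahler
metric of volume one is fibered by calibrated tori whose volume is bounded in
terms of the dimension.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $X$ is a compact irreducible hyperk\"ahler manifold of complex
dimension $2n$, and $q$ is the Beauville--Bogomolov--Fujiki form on
$\Lambda=H^2(X,\bZ)$. It is integral of signature $(3,b_2-3)$. Let $I$ be the
complex structure of $X$ and $\omega$ a Ricci-flat K\"ahler form. By an
\emph{SYZ fibration} of $(X,\omega)$ we mean a map $f\colon X\to B$ which is a
holomorphic Lagrangian fibration, with projective base, for a complex structure
$J$ of the hyperk\"ahler metric that anticommutes with $I$. Such a map is real
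analytic on all of $X$, and its smooth fibers are special Lagrangian tori of a
common phase; see \S\ref{sec:rotation}.

Engel and Mauri \cite{EM26} proved that a nontrivial nef isotropic line bundle
defines a Lagrangian fibration; see also \cite{oai-syz}. They deduced that, for
$b_2\geq5$, the fibers of a polarized maximal degeneration have SYZ fibrations
once they are close enough to the limit \cite[Cor.~1.4]{EM26}. We show that no
closeness is needed.

\begin{theorem}[Strong SYZ on the whole moduli space]\label{thm:polarized}
Let $H$ be an ample line bundle on $X$, and let $\omega\in c_1(H)$ be the
Ricci-flat K\"ahler form. Assume that $b_2\geq 5$. Then $(X,\omega)$ has an SYZ
fibration if and only if $c_1(H)^\perp\subset\Lambda$ contains a nonzero
isotropic class. This is always the case if $b_2\geq6$. When it holds,
\begin{enumerate}
\item the phases of the SYZ fibrations of $(X,\omega)$ are dense in the circle;
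\item one of these fibrations has fibers of volume at most
$C\Vol(X)^{1/2}$, where $C$ depends only on the deformation class of $(X,H)$.
\end{enumerate}
\end{theorem}

If the complex structure $I$ is not fixed in advance, no rationality assumption
on the metric is required.

\begin{theorem}[Fibrations in every twistor family]\label{thm:metric}
Let $g$ be any hyperk\"ahler metric on $X$, and assume that $b_2\geq5$. The
complex structures which admit a holomorphic Lagrangian fibration are dense in
the twistor sphere of $g$. One of them has a Lagrangian fibration whose smooth
fibers $F$ satisfy
\[
\Vol(F,g)\leq C_n\Vol(X,g)^{1/2},
\]
where $C_n$ depends only on $n$.
\end{theorem}

The fibration in Theorem~\ref{thm:polarized} can be chosen to come from any
prescribed large complex structure limit.

\begin{corollary}[Every limit is visible everywhere]\label{cor:cusp}
Consider a polarized maximal degeneration over $\bD^*$ of compact irreducible
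hyperk\"ahler manifolds with $b_2\geq5$, as in \cite[\S3]{EM26}. Let $(X,H)$ be
any polarized deformation of one of its fibers. Then $X$ has an SYZ fibration
for the Ricci-flat metric in $c_1(H)$, whose fiber class is proportional to the
image of the class of the vanishing torus under a parallel transport operator
respecting the polarizations.
\end{corollary}

For K3 surfaces, the construction of special Lagrangian fibrations by rotation
is classical \cite{GW97}, and Filip \cite{Filip20} counted them in generic
twistor families. In higher dimension, Kamenova and Verbitsky \cite{KV14}
studied the density of Lagrangian fibrations in Teichm\"uller space. The
fibrations near a large complex structure limit are treated in \cite{OO21} and
\cite{EM26}.

An isotropic class $\lambda\in\Lambda$ is of type $(1,1)$ for one pair
$\pm J_\lambda$ of complex structures in the twistor sphere, and by \cite{EM26}
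it gives a fibration as soon as it is nef there. For a very general metric this
is automatic, because $(X,J_\lambda)$ has Picard number one. For special
metrics, all the manifolds $(X,J_\lambda)$ can have large Picard number, even
the maximal one. On a K3 surface this does no harm, since reflections in
$(-2)$-curves move $\lambda$ into the nef cone. In higher dimension one may also
need flops. A flop changes the Riemannian manifold, and on the original one the
fibration is only a meromorphic map. The problem is therefore to find classes
which are already nef.

We look for them on a rational conic of isotropic lines. If $\lambda$ is not nef,
the bound of Amerik and Verbitsky on wall classes gives an integral class
$\beta=c\lambda+\gamma$, where $c$ is real and $\gamma$ is bounded. We specialize
the periods of the metric to a number field. This replaces $c$ by an algebraic
number with bounded denominator, all of whose conjugates are close to $c$. Such
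a number is rational, and this confines $\lambda$ to a sparse set
(\S\ref{sec:conic}). The volume bounds follow from a compactness argument, which
has to include the periods of singular metrics (\S\ref{sec:uniform}).

\subsection{Scope}
These results use the main theorem of \cite{EM26} as an input. They fall short of
the principal question left open there, the finiteness of deformation classes
without the assumption $b_2\geq5$, on which nothing is proved here.

\section{Isotropic classes and hyperk\"ahler rotation}\label{sec:rotation}

We use three results, which we state in the form needed below.

\begin{theorem}[{\cite[Thm.~1.2]{EM26}}]\label{thm:SYZ}
Let $\lambda\in H^{1,1}(X,\bZ)$ be nonzero, nef and isotropic. Then a positive
multiple of $\lambda$ is the pullback of an ample class under a Lagrangian
fibration $X\to B$.
\end{theorem}

\begin{theorem}[{\cite[Cor.~1.3]{EM26}, \cite{EFGMS25}}]\label{thm:finite}
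In each dimension, the compact irreducible hyperk\"ahler manifolds with
$b_2\geq5$ form finitely many deformation classes.
\end{theorem}

\begin{theorem}[{\cite{AV15}, \cite[\S3.2]{AV20}}]\label{thm:MBM}
Assume that $b_2\geq5$. There is a constant $d>0$, depending only on the
deformation class of $X$, with the following property. The K\"ahler cone of $X$
is a connected component of the complement, in the positive cone, of a union of
hyperplanes $\beta^\perp$, where $\beta\in H^{1,1}(X,\bZ)$ and
$-d\leq q(\beta)<0$.
\end{theorem}

From now on $b_2\geq5$, and $d$ denotes this constant.

Let $P\subset\Lambda_\bR$ be a positive definite $3$-plane, and let
$\pi_P\colon\Lambda_\bR\to P$ be the orthogonal projection. Since $P^\perp$ is
negative definite,
\[
\|x\|_P^2\coloneqq q(\pi_Px)-q(x-\pi_Px)
\]
is a Euclidean norm on $\Lambda_\bR$. For a nonzero isotropic vector $\lambda$ we
put
\[
h_P(\lambda)\coloneqq q(\pi_P\lambda)=-q(\lambda-\pi_P\lambda)
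=\tfrac12\|\lambda\|_P^2>0.
\]

\begin{definition}\label{def:obstructed}
A nonzero isotropic class $\lambda\in\Lambda$ is \emph{$P$-obstructed} if there
are a class $\beta\in\Lambda$ and a real number $c>0$ such that
\[
\pi_P\beta=c\,\pi_P\lambda,\qquad q(\beta)\geq-d,\qquad q(\beta,\lambda)<0.
\]
Otherwise it is \emph{$P$-unobstructed}.
\end{definition}

This notion involves only the lattice. It is equivariant under $O(\Lambda)$, it
does not change when $\lambda$ is replaced by $-\lambda$, and it makes sense for
planes $P$ which are not the period of a smooth metric.

\begin{lemma}\label{lem:basic}
In Definition~\ref{def:obstructed}, put $\gamma=\beta-c\lambda\in P^\perp$ and
$m=-q(\beta,\lambda)\in\bZ_{\geq1}$. Then
\begin{equation}\label{eq:basic}
\|\gamma\|_P^2+2cm\leq d.
\end{equation}
Moreover, every $P$-obstructed class satisfies $h_P(\lambda)\geq1/d$.
\end{lemma}

\begin{proof}
As $\lambda$ is isotropic, $q(\gamma,\lambda)=-m$ and
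$q(\beta)=-\|\gamma\|_P^2-2cm$. This gives \eqref{eq:basic}. The Cauchy--Schwarz
inequality in $P^\perp$ then gives
\[
1\leq m^2=q(\gamma,\lambda-\pi_P\lambda)^2\leq d\,h_P(\lambda).\qedhere
\]
\end{proof}

The last assertion is the mechanism at work near a large complex structure
limit, where $h_P(\lambda)\to0$; compare \cite[Claim~4.18]{OO21} and
\cite[\S5]{EM26}.

Now let $g$ be a hyperk\"ahler metric on $X$, and let $P$ be the span of its
K\"ahler classes. For a nonzero isotropic $\lambda\in\Lambda_\bR$, let $J_\lambda$
be the complex structure in the twistor sphere whose K\"ahler class is a positive
multiple of $\pi_P\lambda$. We write $c_X$ for the Fujiki constant, so that
$\int_X\alpha^{2n}=c_Xq(\alpha)^n$.

\begin{proposition}\label{prop:fibration}
Let $\lambda\in\Lambda$ be a primitive isotropic class which is $P$-unobstructed.
Then $\lambda$ is nef on $(X,J_\lambda)$, and it defines a Lagrangian fibration
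$f_\lambda$ of $(X,J_\lambda)$. A smooth fiber $F$ satisfies
$\mathrm{PD}[F]=a\lambda^n$ and
\begin{equation}\label{eq:volume}
\Vol(F)=a\,2^nn!\sqrt{\frac{c_X}{(2n)!}}\;h_P(\lambda)^{n/2}\,\Vol(X)^{1/2},
\end{equation}
where $a$ lies in a finite set of positive rational numbers that depends only on
the deformation class of $X$.
\end{proposition}

\begin{proof}
Write $J=J_\lambda$. A real class is of type $(1,1)$ for $J$ exactly when its
projection to $P$ is a multiple of $\omega_J$. So $\lambda$ is of type $(1,1)$,
and it lies in the closure of the positive cone.

Suppose that $\lambda$ is not nef. Then $\lambda+\epsilon\omega_J$ is not
K\"ahler for some $\epsilon>0$. The segment from $\omega_J$ to this class lies in
the positive cone, so it meets one of the hyperplanes $\beta^\perp$ of
Theorem~\ref{thm:MBM}. Choose the sign of $\beta$ so that $q(\beta,\omega_J)>0$.
Then $\pi_P\beta$ is a positive multiple of $\pi_P\lambda$, and
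$q(\beta,\lambda)\leq-\epsilon\,q(\beta,\omega_J)<0$. Thus $\lambda$ is
$P$-obstructed, a contradiction.

Theorem~\ref{thm:SYZ} now gives $f_\lambda$, and $\mathrm{PD}[F]=a\lambda^n$ with
$a\in\bQ_{>0}$. The fibration deforms along the locus where $\lambda$ remains of
type $(1,1)$ \cite{Mat16}. Hence $a$ is locally constant on the locus where
$\lambda$ is nef, inside a component of the marked moduli space. This locus is
connected \cite[Prop.~2.7]{SV25}, so $a$ depends only on the monodromy orbit of
$\lambda$. The monodromy group has finite index in $O(\Lambda)$
\cite[Thm.~8.2]{BL22}, and therefore has finitely many orbits of primitive
isotropic classes.

Finally, the polarized Fujiki relation gives, as in \cite[Lem.~2.5]{EM26},
\[
\Vol(F)=\frac1{n!}\int_F\omega_J^n
=\frac{a\,c_X\,2^n}{n!}\binom{2n}{n}^{-1}q(\lambda,\omega_J)^n .
\]
Since $q(\lambda,\omega_J)^2=h_P(\lambda)\,q(\omega_J)$ and
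$\Vol(X)=c_X\,q(\omega_J)^n/(2n)!$, this is \eqref{eq:volume}.
\end{proof}

\begin{lemma}\label{lem:phase}
Let $(I,J_0,K_0)$ be a quaternionic triple for $g$, and put
$\sigma=\omega_{J_0}+i\omega_{K_0}$ and $\Omega=\sigma^n/n!$. In
Proposition~\ref{prop:fibration}, assume that $q(\lambda,\omega_I)=0$, so that
\[
J_\lambda=\cos\theta\,J_0+\sin\theta\,K_0
\]
for some $\theta$. Then $f_\lambda$ is an SYZ fibration of $(X,I,\omega_I)$, and
its smooth fibers are special Lagrangian of phase $n\theta$.
\end{lemma}

\begin{proof}
Put $J=J_\lambda$ and $K=IJ$. The holomorphic symplectic form
$\omega_K+i\omega_I$ of $(X,J)$ vanishes on $F$, so $\omega_I|_F=\omega_K|_F=0$.
As $\sigma=e^{i\theta}(\omega_J+i\omega_K)$, we get
\[
\Omega|_F=e^{in\theta}\,\frac{\omega_J^n}{n!}\Big|_F=e^{in\theta}\,\mathrm{vol}_F.
\qedhere
\]
\end{proof}

\section{Obstructed classes on a conic}\label{sec:conic}

In this section $P\subset\Lambda_\bR$ is an arbitrary positive definite
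$3$-plane, and we drop it from the notation. For a nondegenerate sublattice
$L\subset\Lambda$, let $Q_L\subset\bP(L_\bR)$ be the real quadric of isotropic
lines.

\begin{proposition}\label{prop:conic}
Let $S\subset\Lambda$ be a primitive nondegenerate sublattice of rank three such
that $\dim\pi(S_\bR)\geq2$. There are finitely many nonzero linear forms
$\ell_1,\dots,\ell_r$ on $S_\bR$ and a constant $C$ such that every obstructed
primitive isotropic class $\lambda\in S$ satisfies $|\ell_j(\lambda)|\leq C$ for
some $j$. In particular, the lines spanned by these classes have only finitely
many accumulation points in the conic $Q_S$.
\end{proposition}

We first replace the periods by algebraic ones. For a number field $E$, an
embedding $\tau\colon E\to\bC$ and a homomorphism $u\colon\Lambda\to E$, let
$u_\tau\colon\Lambda_\bC\to\bC$ be the linear extension of $\tau\circ u$.

\begin{lemma}\label{lem:specialize}
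Let $S$ be as in Proposition~\ref{prop:conic}. There are a number field $E$,
homomorphisms $u,v\colon\Lambda\to\cO_E$, an integer $D\geq1$ and a real number
$\delta>0$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:a} If $\beta,\lambda\in\Lambda$ and $\pi\beta\wedge\pi\lambda=0$,
then $u(\beta)v(\lambda)=v(\beta)u(\lambda)$.
\item\label{it:b} For every isotropic $\lambda\in S_\bR$ and every embedding
$\tau\colon E\to\bC$,
\[
\max\big(|u_\tau(\lambda)|,|v_\tau(\lambda)|\big)\geq\delta\|\lambda\|.
\]
\item\label{it:c} For every primitive isotropic $\lambda\in S$, the ideal
$(u(\lambda),v(\lambda))\subset\cO_E$ contains $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are real linear forms $u_0,v_0$ on $\Lambda_\bR$, factoring through $\pi$,
whose common kernel in $S_\bR$ is a non-isotropic line. Indeed, if
$\dim\pi(S_\bR)=2$, take any two such forms that are independent on $S_\bR$.
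Their common kernel is the line $S_\bR\cap P^\perp$, which is negative. If
$\dim\pi(S_\bR)=3$, every line of $S_\bR$ is such a common kernel.

Fix a basis of $S$. Let $\kappa\in S_\bR$ be the vector of signed $2\times2$
minors of the matrix of $(u_0,v_0)|_S$. It spans the common kernel, so
$q(\kappa)\neq0$. Let $A\subset\bR$ be the $\bQ$-algebra generated by
$u_0(\Lambda)$, $v_0(\Lambda)$ and $q(\kappa)^{-1}$. It is finitely generated, so
its quotient by a maximal ideal is a number field $E$. Let
$\varphi\colon A\to E$ be the quotient map, and put
\[
u=N\,\varphi\circ u_0,\qquad v=N\,\varphi\circ v_0,
\]
where the integer $N\geq1$ is chosen so that $u$ and $v$ take values in $\cO_E$.

If $\pi\beta\wedge\pi\lambda=0$, the identity
$u_0(\beta)v_0(\lambda)=v_0(\beta)u_0(\lambda)$ holds in $A$. Applying $\varphi$
gives \ref{it:a}.

The vector of minors of $(u,v)|_S$ is $N^2\varphi(\kappa)$, and
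$q(\varphi(\kappa))=\varphi(q(\kappa))\neq0$. Hence, for each $\tau$, the
polynomials $u_\tau$, $v_\tau$ and $q$ have no common zero in
$S_\bC\setminus\{0\}$. Now \ref{it:b} follows from the compactness of $Q_S$.

Let $x_1,x_2,x_3$ be the coordinates on $S$. By the Nullstellensatz, after
clearing denominators, there are integers $D,k\geq1$ such that each $Dx_i^k$ lies
in the ideal of $\cO_E[x_1,x_2,x_3]$ generated by $u|_S$, $v|_S$ and $q|_S$.
Evaluate at a primitive isotropic $\lambda\in S$. The integers $x_i(\lambda)^k$
have greatest common divisor one, which gives \ref{it:c}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conic}]
Take $E,u,v,D,\delta$ from Lemma~\ref{lem:specialize}. Let $\lambda\in S$ be
primitive, isotropic and obstructed, and let $\beta=c\lambda+\gamma$ and $m$ be as
in Lemma~\ref{lem:basic}.

By \ref{it:c}, the pair $(u(\lambda),v(\lambda))$ is nonzero. By \ref{it:a},
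there is thus an element $\bar c\in E$ with
\[
u(\beta)=\bar c\,u(\lambda),\qquad v(\beta)=\bar c\,v(\lambda).
\]
Multiplication by $\bar c$ maps the ideal $(u(\lambda),v(\lambda))$ into $\cO_E$,
so $D\bar c\in\cO_E$ by \ref{it:c}. For each embedding $\tau$ we have
\[
(\tau(\bar c)-c)\,u_\tau(\lambda)=u_\tau(\gamma),\qquad
(\tau(\bar c)-c)\,v_\tau(\lambda)=v_\tau(\gamma).
\]
By \eqref{eq:basic}, $\|\gamma\|\leq\sqrt d$. So \ref{it:b} gives a constant
$C_1$, independent of $\lambda$ and $\beta$, such that
\begin{equation}\label{eq:conjugates}
|\tau(\bar c)-c|\leq\frac{C_1}{\|\lambda\|}\qquad\text{for all }\tau .
\end{equation}

Only finitely many classes have $\|\lambda\|\leq2DC_1$, and we may discard them.
For the others, any two conjugates of the algebraic integer $D\bar c$ are at
distance less than one. If $D\bar c$ had degree at least two, the discriminant of
its minimal polynomial would be a nonzero integer of absolute value less than
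one. Therefore $D\bar c\in\bZ$.

It follows that
\[
\eta\coloneqq D\beta-D\bar c\,\lambda=D\gamma+D(c-\bar c)\lambda
\]
belongs to $\Lambda$. By \eqref{eq:conjugates} we have
$\|\eta\|\leq D(\sqrt d+C_1)$, so $\eta$ lies in a finite set independent of
$\lambda$. Note that $\pi\eta=D(c-\bar c)\,\pi\lambda$. There are two cases.

If $\pi\eta\neq0$, then $\lambda$ lies in $S_\bR\cap\pi^{-1}(\bR\,\pi\eta)$. This
is a proper subspace of $S_\bR$, because $\dim\pi(S_\bR)\geq2$. So a nonzero linear
form on $S_\bR$, depending only on $\eta$, vanishes at $\lambda$.

If $\pi\eta=0$, then $c=\bar c$. As $c>0$ and $Dc\in\bZ$, we get $c\geq1/D$, and
\eqref{eq:basic} gives $m\leq dD/2$. Since $q(\eta,\lambda)=-Dm$,
\[
0<|q(\eta,\lambda)|\leq dD^2/2 .
\]
Thus the linear form $q(\eta,\cdot)$ is nonzero on $S_\bR$, and its value at
$\lambda$ is bounded independently of $\lambda$.

This proves the first assertion. In a sequence of distinct classes the norms tend
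to infinity. So every accumulation point of the obstructed lines lies on one of
the projective lines $\{\ell_j=0\}$, and each of these meets $Q_S$ in at most two
points.
\end{proof}

\section{Existence of fibrations}\label{sec:existence}

Let $\Gamma\subset O(\Lambda)$ be a subgroup of finite index. For a primitive
nondegenerate sublattice $L\subset\Lambda$, let $\Gamma_L\subset\Gamma$ be the
subgroup acting trivially on $L^\perp$. An isometry of $L$ that is trivial on the
discriminant group extends to $\Lambda$ by the identity on $L^\perp$. So
$\Gamma_L$ has finite index in $O(L)$. If $L$ is indefinite of rank at least
three, then $\Gamma_L$ is a lattice in the semisimple group $O(L_\bR)$
\cite{Borel69}. Consequently all its orbits on the flag manifold $Q_L$ are dense
\cite[Lem.~8.5]{Mostow73}.

\begin{theorem}\label{thm:dense}
Let $L\subset\Lambda$ be a primitive nondegenerate sublattice such that $L_\bR$
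contains a positive definite plane, and let $\lambda_0\in L$ be a primitive
isotropic class. Then, for every positive definite $3$-plane
$P\subset\Lambda_\bR$, the $P$-unobstructed classes in the orbit
$\Gamma_L\lambda_0$ span a dense set of lines in $Q_L$.
\end{theorem}

\begin{proof}
The hypotheses imply that $L$ is indefinite of rank at least three. A positive
definite plane meets $P^\perp$ trivially, so $\dim\pi_P(L_\bR)\geq2$. Since the
orbit of $[\lambda_0]$ is dense in $Q_L$, it is enough to approximate
$[\lambda_1]$ by unobstructed classes of the orbit, for each
$\lambda_1\in\Gamma_L\lambda_0$.

Consider two conditions on a pair $(x,y)\in L_\bR^2$: the Gram determinant of
$\lambda_1,x,y$ is nonzero, and $\pi_P\lambda_1\wedge\pi_Px\neq0$. Both are
Zariski open. The first holds if $q(\lambda_1,x)\neq0$ and $y$ is a non-isotropic
vector orthogonal to $\lambda_1$ and $x$. The second holds for some $x$, because
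$\pi_P\lambda_1\neq0$ and $\dim\pi_P(L_\bR)\geq2$. Hence both hold for some pair in
$L_\bQ^2$. The lattice $S=\Lambda\cap\langle\lambda_1,x,y\rangle_\bQ\subset L$
then satisfies the hypotheses of Proposition~\ref{prop:conic}.

We have $\Gamma_S\subset\Gamma_L$, and the $\Gamma_S$-orbit of $[\lambda_1]$ is
dense in the circle $Q_S$. By Proposition~\ref{prop:conic}, the obstructed lines
are nowhere dense in $Q_S$. So the unobstructed lines of this orbit are still
dense in $Q_S$. In particular they accumulate at $[\lambda_1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}, density]
Let $P$ be the span of the K\"ahler classes of $g$, and take $L=\Lambda$. By
Meyer's theorem, $\Lambda$ contains a primitive isotropic class. The map
$Q_\Lambda\to\bP(P)$ given by $[x]\mapsto[\pi_Px]$ is continuous, and it is
surjective because $P^\perp\neq0$. By Theorem~\ref{thm:dense}, and since
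$J_{-\lambda}=-J_\lambda$, the complex structures $J_\lambda$ with $\lambda$
primitive and unobstructed are dense in the twistor sphere. Each has a Lagrangian
fibration by Proposition~\ref{prop:fibration}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polarized}, except for \textup{(2)}]
Put $L=c_1(H)^\perp$. It has signature $(2,b_2-3)$, so by Meyer's theorem it
contains a nonzero isotropic class if $b_2\geq6$.

Let $f\colon(X,J)\to B$ be an SYZ fibration. The pullback of an ample class is
nonzero and isotropic. It is of type $(1,1)$ for $J$, hence orthogonal to
$\omega$, and so it lies in $L$.

Conversely, suppose that $L$ contains a nonzero isotropic class. In the notation
of Lemma~\ref{lem:phase}, $L_\bR$ is the orthogonal sum of
$\Pi=\langle\omega_{J_0},\omega_{K_0}\rangle$ and $P^\perp$. So $\pi_P$ maps $Q_L$
onto $\bP(\Pi)$. By Theorem~\ref{thm:dense}, the complex structures $J_\lambda$
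with $\lambda\in L$ primitive and unobstructed are dense in the circle of complex
structures anticommuting with $I$. Proposition~\ref{prop:fibration} and
Lemma~\ref{lem:phase} give SYZ fibrations with a dense set of phases.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cusp}]
Let $\lambda_0$ be a primitive generator of $W_0H^2_{\lim}$. By
\cite[Thm.~3.2, Lem.~3.3]{EM26}, it is isotropic, and the vanishing torus is
Poincar\'e dual to a nonzero multiple of $\lambda_0^n$. The class $\lambda_0$ lies
in the image of the logarithm of monodromy, which is skew for $q$ and kills the
polarization. So $\lambda_0$ is orthogonal to the polarization.

Transport $\lambda_0$ to $X$ along the given polarized deformation. Apply
Theorem~\ref{thm:dense} with $L=c_1(H)^\perp$ and with $\Gamma$ the monodromy
group of $X$. We obtain a monodromy operator fixing $c_1(H)$ and taking
$\lambda_0$ to an unobstructed class $\lambda$. By
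Proposition~\ref{prop:fibration} and Lemma~\ref{lem:phase}, $f_\lambda$ is the
required fibration.
\end{proof}

\begin{remark}
The K\"ahler class need not be rational. Suppose that $[\omega]\in M_\bR$ for a
sublattice $M\subset\mathrm{NS}(X)$, and that $M^\perp$ contains a nonzero
isotropic class. Then Theorem~\ref{thm:dense} applies to $L=M^\perp$. For
example, if $X$ is projective of Picard number at most $b_2-5$, then the
Ricci-flat metric in every real ample class has an SYZ fibration.
\end{remark}

\section{Uniform bounds}\label{sec:uniform}

We treat two cases together. In the first, $L=\Lambda$, the group $\Gamma$ is
$O(\Lambda)$, and $\cG$ is the space of all positive definite $3$-planes in
$\Lambda_\bR$. In the second, we fix $w\in\Lambda$ with $q(w)>0$ such that
$L=w^\perp$ contains a nonzero isotropic class. Then $\Gamma$ is the stabilizer
of $w$ in $O(\Lambda)$, and $\cG$ is the space of positive definite $3$-planes
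containing $w$. For $P\in\cG$ put
\[
s(P)\coloneqq\min\{h_P(\lambda):\lambda\in L
\text{ primitive, isotropic and $P$-unobstructed}\}.
\]
The function $s$ is $\Gamma$-invariant, and it is finite by
Theorem~\ref{thm:dense}.

An unobstructed class can become obstructed under an arbitrarily small
perturbation of $P$, when $P^\perp$ contains short integral vectors. This is the
situation at the period of a singular metric. We deal with it by using several
classes at once.

\begin{lemma}\label{lem:local}
The function $s$ is locally bounded on $\cG$.
\end{lemma}

\begin{proof}
Fix $P_0\in\cG$. The set
\[
R=\{\beta\in\Lambda\cap P_0^\perp: q(\beta)\geq-d\}
\]
is finite. The quadric $Q_L$ is connected and spans $\bP(L_\bR)$, and
$\dim\pi_{P_0}(L_\bR)\geq2$. So the image of $Q_L$ in $\bP(P_0)$ is infinite. By
Theorem~\ref{thm:dense}, we can choose $P_0$-unobstructed primitive isotropic
classes $\lambda_1,\dots,\lambda_N\in L$, with $N>|R|$, whose projections to $P_0$
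are pairwise non-proportional. It suffices to show that, for every $P$ near
$P_0$, at least one $\lambda_i$ is $P$-unobstructed.

Suppose that this fails. Then there is a sequence $P_k\to P_0$ such that each
$\lambda_i$ is $P_k$-obstructed, say by
$\beta_{i,k}=c_{i,k}\lambda_i+\gamma_{i,k}$. By \eqref{eq:basic}, we have
$0<c_{i,k}\leq d/2$ and $\|\gamma_{i,k}\|_{P_k}^2\leq d$. The norms
$\|\cdot\|_{P_k}$ converge, so the integral classes $\beta_{i,k}$ are bounded.
After passing to a subsequence, $\beta_{i,k}=\beta_i$ is independent of $k$, and
$c_{i,k}\to c_i\geq0$.

In the limit, $\pi_{P_0}\beta_i=c_i\,\pi_{P_0}\lambda_i$. As $\lambda_i$ is
$P_0$-unobstructed, $c_i=0$, and so $\beta_i\in R$. Since $N>|R|$, we have
$\beta_i=\beta_j$ for some $i\neq j$. Then
\[
c_{i,k}\,\pi_{P_k}\lambda_i=c_{j,k}\,\pi_{P_k}\lambda_j
\]
with positive coefficients, so $\pi_{P_k}\lambda_i\wedge\pi_{P_k}\lambda_j=0$ for
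all $k$. Letting $k\to\infty$ contradicts the choice of the $\lambda_i$.
\end{proof}

\begin{proposition}\label{prop:bounded}
The function $s$ is bounded on $\cG$.
\end{proposition}

\begin{proof}
Let $\cG_0\subset\cG$ be the closed set of planes $P$ such that
$h_P(\lambda)\geq1/d$ for every primitive isotropic $\lambda\in L$. Outside
$\cG_0$ we have $s<1/d$, by Lemma~\ref{lem:basic}.

The map $P\mapsto P\cap L_\bR$ identifies $\cG$ with the symmetric space of
$O(L_\bR)$, and the restriction of $\|\cdot\|_P^2$ to $L_\bR$ is the corresponding
majorant of $q|_L$. Let $P\in\cG_0$ and $0\neq x\in L$. If $x$ is isotropic, then
$\|x\|_P^2\geq2/d$. Otherwise $\|x\|_P^2\geq|q(x)|\geq1$. So the Euclidean lattices
$(L,\|\cdot\|_P)$, for $P\in\cG_0$, have constant covolume and shortest vector
bounded below. By Mahler's criterion \cite{Borel69}, $\cG_0$ is compact modulo
$O(L)$. As $\Gamma$ has finite index in $O(L)$, it is also compact modulo
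$\Gamma$. By Lemma~\ref{lem:local}, $s$ is bounded on $\cG_0$.
\end{proof}

\begin{proof}[End of the proofs of Theorems~\ref{thm:polarized} and~\ref{thm:metric}]
Let $P$ be the span of the K\"ahler classes of the metric, and let $\lambda$
attain the minimum $s(P)$. By \eqref{eq:volume} and
Proposition~\ref{prop:bounded}, the smooth fibers of $f_\lambda$ satisfy
$\Vol(F)\leq C\Vol(X)^{1/2}$.

For Theorem~\ref{thm:polarized}(2), use the second case with $w=c_1(H)$. Then
$f_\lambda$ is an SYZ fibration by Lemma~\ref{lem:phase}. The constant $C$ depends
only on the deformation class of $X$ and on the isomorphism class of the pair
$(\Lambda,w)$.

For Theorem~\ref{thm:metric}, use the first case. Then $C$ depends only on the
deformation class of $X$. By Theorem~\ref{thm:finite}, we may take for $C_n$ the
largest of the finitely many constants obtained in dimension $2n$.
\end{proof}

\begin{thebibliography}{99}

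\bibitem{AV15}
E.~Amerik and M.~Verbitsky, \emph{Rational curves on hyperk\"ahler manifolds},
Int. Math. Res. Not. IMRN (2015), no.~23, 13009--13045.

\bibitem{AV20}
E.~Amerik and M.~Verbitsky, \emph{Collections of orbits of hyperplane type in
homogeneous spaces, homogeneous dynamics, and hyperk\"ahler geometry},
Int. Math. Res. Not. IMRN (2020), no.~1, 25--38.

\bibitem{BL22}
B.~Bakker and C.~Lehn, \emph{The global moduli theory of symplectic varieties},
J. Reine Angew. Math. \textbf{790} (2022), 223--265.

\bibitem{Borel69}
A.~Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, Paris (1969).

\bibitem{EFGMS25}
P.~Engel, S.~Filipazzi, F.~Greer, M.~Mauri, and R.~Svaldi,
\emph{Boundedness of some fibered K-trivial varieties}, arXiv:2507.00973 (2025).

\bibitem{EM26}
P.~Engel and M.~Mauri, \emph{Hyperk\"ahler SYZ conjecture},
arXiv:2610.12277 (2026).

\bibitem{Filip20}
S.~Filip, \emph{Counting special Lagrangian fibrations in twistor families of K3
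surfaces}, with an appendix by N.~Bergeron and C.~Matheus,
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020), no.~3, 713--750.

\bibitem{GW97}
M.~Gross and P.~M.~H. Wilson, \emph{Mirror symmetry via $3$-tori for a class of
Calabi--Yau threefolds}, Math. Ann. \textbf{309} (1997), 505--531.

\bibitem{KV14}
L.~Kamenova and M.~Verbitsky, \emph{Families of Lagrangian fibrations on
hyperk\"ahler manifolds}, Adv. Math. \textbf{260} (2014), 401--413.

\bibitem{Mat16}
D.~Matsushita, \emph{On deformations of Lagrangian fibrations}, in K3 surfaces
and their moduli, Progr. Math. \textbf{315} (2016), 237--243.

\bibitem{Mostow73}
G.~D. Mostow, \emph{Strong rigidity of locally symmetric spaces},
Ann. of Math. Studies \textbf{78}, Princeton University Press (1973).

\bibitem{OO21}
Y.~Odaka and Y.~Oshima, \emph{Collapsing K3 surfaces, tropical geometry and
moduli compactifications of Satake, Morgan--Shalen type},
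MSJ Memoirs \textbf{40}, Mathematical Society of Japan, Tokyo (2021).

\bibitem{oai-syz}
OpenAI, \emph{The strong hyperk\"ahler SYZ conjecture}, preprint (2026).

\bibitem{SV25}
A.~Soldatenkov and M.~Verbitsky, \emph{The abundance and SYZ conjectures in
families of hyperk\"ahler manifolds},
\'Epijournal G\'eom. Alg\'ebrique \textbf{9} (2025), Art.~26.

\end{thebibliography}

\end{document}
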